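\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\da}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\inn}{\mathfrak{i}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
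\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{Integrable lifts of transitive Lie algebroids\\ via core diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  An integrable lift of a Lie algebroid $A$ is an integrable Lie
  algebroid over the same base, together with a surjective morphism
  onto $A$. This paper proves that a transitive Lie algebroid has an
  integrable lift if and only if its monodromy group is finitely
  generated. No assumption is made on the isotropy Lie algebra or on
  the topology of the base. This settles, for all transitive Lie
  algebroids, the lifting problem of Androulidakis and Antonini.

  Each transitive Lie algebroid is shown to contain the core of a core
  diagram with one compact and one nilpotent side. It follows that the
  monodromy is always given, up to a finite group, by the periods of
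  one closed $2$-form with values in a flat vector bundle. Galois
  conjugates of its cohomology class define a second core diagram, and
  the core of that diagram is the lift.

  The criterion is then extended to transitive double Lie algebroids
  with transitive core. Lifts do not always exist: there is a family of
  Lie algebroids $A_\lambda$ of rank $4$ over a closed $3$-manifold such
  that $A_\lambda$ has one exactly when $\lambda$ is an algebraic unit.
\end{abstract}

\tableofcontents

\section{Introduction}

Lie's third theorem fails for Lie algebroids. The first counterexamples,
due to Almeida and Molino \cite{AlMo85}, are transitive. Mackenzie
\cite{Mackenzie87} found the obstruction in the transitive case, and
Crainic and Fernandes \cite{CrFe03} found it in general; see also
\cite{Meinrenken21,AnGi26}. Let $A$ be a transitive Lie algebroid over
a connected manifold $M$, let $\g$ be its isotropy Lie algebra at a
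point, and let $\widetilde G$ be the simply connected Lie group of
$\g$. The obstruction is a homomorphism
\[ \mu_A\colon \pi_2(M)\to Z(\widetilde G). \]
Its image $\Lambda_A$ is the \emph{monodromy group}, and $A$ is
integrable if and only if $\Lambda_A$ is discrete.

Tseng and Zhu \cite{TsZh06} integrate every Lie algebroid by allowing
the space of arrows to be a stack. Androulidakis and Antonini
\cite{AnAn18} propose to stay with Lie groupoids, and to enlarge the
Lie algebroid instead. They look for an \emph{integrable lift} of $A$,
that is, for an integrable Lie algebroid $E\to M$ with a surjective
morphism $E\to A$. The Weinstein groupoid of $A$ is then a quotient of
a Lie groupoid, because every $A$-path lifts to an $E$-path. The two
constructions of lifts in \cite{AnAn18} both concern transitive Lie
algebroids with abelian isotropy. The first one assumes that $M$ is
simply connected, and the second one takes its additional dimensions
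from de Rham cohomology in degree two. No necessary and sufficient
condition seems to have been known, even for abelian isotropy. This
paper gives one for arbitrary isotropy (see Theorem \ref{main}).

\begin{thm}\label{intro_main}
  A transitive Lie algebroid over a connected manifold has an
  integrable lift if and only if its monodromy group is finitely
  generated. The lift can then be chosen with abelian kernel.
\end{thm}

Necessity is easy. For the converse, the natural attempt is to extend
$A$ by a closed $2$-form with values in $\Lambda_A\otimes_\Z\R$, the
periods of which are given by $\mu_A$. Such a form is obstructed by the
image of the first Postnikov invariant of $M$ in
$H^3(\pi_1(M),\Lambda_A\otimes_\Z\R)$. Moreover, the formula in
\cite[Lemma 3.6]{CrFe03} that expresses the monodromy by periods needs
a splitting of the anchor with central curvature. The proof below
avoids the first difficulty and removes the second one.

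\medskip

The proof uses terminology from the work of Jotz Lean and Mackenzie \cite{JoMa21},
which follows Brown and Mackenzie \cite{BrMa92}. A \emph{transitive
  core diagram} is a pair of surjective morphisms of Lie algebroids
\[
\xymatrix{
C\ar[r]^{\da_B}\ar[d]_{\da_A}&B\\
A&
}
\]
the kernels of which commute in $C$. By \cite{JoMa21}, such a diagram
encodes a whole double Lie algebroid, and the latter can be integrated
by treating $A$, $B$ and $C$ one at a time. Core diagrams are used here
twice, for the study of a single Lie algebroid. A first diagram, found
inside the given Lie algebroid, separates its monodromy into a finite
part and a nilpotent part. This leads to the following result (see
Theorem \ref{periods}).

\begin{thm}\label{intro_periods}
  For each transitive Lie algebroid $A$ over a connected manifold there
  is a closed $2$-form $\eta$, with values in a flat vector bundle,
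  such that $\Lambda_A$ is an extension of the group of spherical
  periods of $\eta$ by a finite group. The Lie algebroid $A$ is
  integrable if and only if these periods are discrete.
\end{thm}

The class of $\eta$ is a topological object, so that arbitrary field
automorphisms of $\C$ can be applied to it. Finitely many of its
conjugates define an integrable Lie algebroid $B$. The second core
diagram has the sides $A$ and $B$, and its core is the lift. Together
with the results of \cite{JoMa21}, this also yields a version for double
Lie algebroids (see Theorem \ref{double}).

\begin{thm}
  A transitive double Lie algebroid with transitive core $C$ is a
  quotient of the double Lie algebroid of a double Lie groupoid if and
  only if $\Lambda_C$ is finitely generated.
\end{thm}

Three further classical ideas enter the proofs. The reduction in
Section \ref{sec:diagram} is a Frattini argument. Section
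\ref{sec:periods} kills Lie algebra cohomology by enlarging the
coefficients, as Koszul and Hochschild do in
\cite{Koszul54,Hochschild54}. The conjugation in Section \ref{sec:lift}
imitates the Minkowski embedding of a number field. The lifting problem
for \emph{intransitive} Lie algebroids is not settled here; Section
\ref{sec:intransitive} contains partial results.

\subsection{A family of examples}\label{sec:example}

The following family shows where arithmetic enters the problem. It uses
only the facts recalled in Section \ref{sec:prelim}.

Let $M_1$ and $M_2$ be two copies of $S^1\times S^2$. Let $\omega$ be
the pullback to $M_2$ of a $2$-form on $S^2$ with integral $1$ and with
support in a small disc. Form $M=M_1\#M_2$ away from the support of
$\omega$. Given an automorphism $T$ of a vector space $V$, let $W_T$ be
the flat bundle over $M$ that has holonomy $T$ around the circle of
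$M_1$ and is trivial over the summand $M_2$. For $v\in V$, the form
$\omega\otimes v$ is a closed $W_T$-valued $2$-form.

Now $\omega$ is a Thom form of a circle in $M_2$. A period of
$\omega\otimes v$ over a sphere is hence a finite sum of intersection
numbers with the lifts of this circle to the universal cover, each
multiplied by a vector $T^kv$. A sphere $\{t\}\times S^2\subseteq M_2$
has period $v$, and the periods are stable under the holonomy. So the
group of periods is $\Z[T,T^{-1}]v$.

For $\lambda>0$ take $V=\R$, $T=\lambda$ and $v=1$, and let $A_\lambda$
be the extension of $TM$ by $W_\lambda$ with cocycle $\omega\otimes1$.
It has rank $4$, and
\[ \Lambda_{A_\lambda}=\Z[\lambda,\lambda^{-1}]\subseteq\R. \]
This group is discrete only for $\lambda=1$. It is finitely generated if
and only if $\lambda$ and $\lambda^{-1}$ are algebraic integers, that
is, $\lambda$ is an algebraic unit. By Lemma \ref{necessary},
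\emph{$A_\lambda$ has no integrable lift for any other $\lambda$}, for
instance for $\lambda=2$. A finiteness hypothesis is therefore
unavoidable, even for abelian isotropy over a closed manifold.

Let $\lambda$ be a unit of degree $d$. Take $V=\Z[\lambda]\otimes_\Z\R$,
let $T$ be the multiplication by $\lambda$, and set $v=1\otimes 1$. The
periods now form a lattice in $V$, and the multiplication map $V\to\R$
makes the corresponding Lie algebroid an integrable lift of
$A_\lambda$. It has rank $3+d$, which is minimal by Lemma
\ref{necessary}. The eigenvalues of $T$ are the Galois conjugates of
$\lambda$.

\subsection*{Outline of the paper}

Section \ref{sec:prelim} recalls periods, monodromy and core diagrams.
Section \ref{sec:diagram} constructs the core diagram with a compact and
a nilpotent side. Section \ref{sec:periods} computes the monodromy of
the nilpotent side and deduces Theorem \ref{intro_periods}. Section
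\ref{sec:lift} builds the lift, and gives consequences for intransitive
Lie algebroids and for linear Poisson structures. Section
\ref{sec:double} treats double Lie algebroids. The appendix proves the
algebraic lemma that is used in Section \ref{sec:periods}.

\subsection*{Notation and conventions}

Manifolds are smooth and second countable, and vector bundles are real
and of finite rank. The base $M$ is Hausdorff and connected, and has a
base point $x$, which is omitted from homotopy groups. Morphisms of Lie
algebroids cover the identity. Anchors are written $\rho$. For a
transitive Lie algebroid $A$, the Lie algebra bundle $\ker\rho$ is
written $L_A$, and $\widetilde G_A$ is the simply connected Lie group of
its fibre at $x$. The group of inner automorphisms of a Lie algebra $\g$
is $\Int(\g)$.

\section{Preliminaries}\label{sec:prelim}

This section states the known results that are needed later, and draws
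two simple consequences from them.

\subsection{Abelian extensions and periods}\label{sec:ext}

Let $Q$ be a Lie algebroid, $(V,\nabla)$ a representation of $Q$, and
$\theta\in\Omega^2(Q,V)$ a cocycle. Then $Q\oplus_\theta V$ is the Lie
algebroid $Q\oplus V$ with the bracket
\[
 [(q,v),(q',v')]=\bigl([q,q'],\nabla_qv'-\nabla_{q'}v+\theta(q,q')\bigr).
\]
Every extension of $Q$ with abelian kernel has this form. Cohomologous
cocycles give Lie algebroids that are isomorphic by a map fixing $V$
pointwise, and an inclusion $V\subseteq V'$ of representations gives an
inclusion $Q\oplus_\theta V\subseteq Q\oplus_\theta V'$; see
\cite[\S7.1]{Mackenzie05}.

A \textbf{twisted $2$-form} on $M$ is a closed $2$-form $\eta$ with
values in a flat vector bundle $W$. It defines the transitive Lie
algebroid $T_\eta:=TM\oplus_\eta W$. For each Lie algebroid $A$ over $M$,
\[ A\times_{TM}T_\eta=A\oplus_{\rho^*\eta}W. \]
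The pullback of $\eta$ to the universal cover $\widetilde M$ is a closed
$W_x$-valued form. Its integrals define the \textbf{period homomorphism}
\[ \per_\eta\colon\pi_2(M)\simeq H_2(\widetilde M,\Z)\to W_x, \]
with image $\Per(\eta)$. By de Rham's theorem, integration identifies
$H^\bullet(M,W)$ with the cohomology of the complex
\begin{equation}\label{singular}
  \Hom_{\Z[\pi_1(M)]}\bigl(S_\bullet(\widetilde M),W_x\bigr),
\end{equation}
where $S_\bullet$ denotes the smooth singular chains with integer
coefficients.

Let now $Q$ be transitive, and let $V$ be a representation of $Q$. The
fibrewise Lie algebra cohomologies $H^q(L_Q,V)$ are flat vector bundles,
and there is a spectral sequence
\begin{equation}\label{spectral}
 E_2^{p,q}=H^p\bigl(M,H^q(L_Q,V)\bigr)\Longrightarrow H^{p+q}(Q,V),
\end{equation}
which is natural in $V$ \cite[\S7.4]{Mackenzie05}. Its edge homomorphism
is the pullback $\rho^*\colon H^p(M,V^{L_Q})\to H^p(Q,V)$.

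\subsection{Monodromy}

Let $A$ be transitive. An element of $\pi_2(M)$ lifts to an
$A$-homotopy between the trivial path and a path in the isotropy Lie
algebra. The latter path defines a central element of $\widetilde G_A$.
This gives the homomorphism $\mu_A\colon\pi_2(M)\to Z(\widetilde G_A)$,
with image $\Lambda_A$. The following properties are proved in
\cite[\S\S3--5]{CrFe03}, see also \cite{Meinrenken21}.
\begin{enumerate}
\item[(P1)] $A$ is integrable if and only if $\Lambda_A$ is discrete in
  $\widetilde G_A$.
\item[(P2)] If $\varphi\colon A\to A'$ is a morphism of transitive Lie
  algebroids and
  $\widetilde\varphi\colon\widetilde G_A\to\widetilde G_{A'}$ is the
  induced homomorphism, then $\mu_{A'}=\widetilde\varphi\circ\mu_A$.
\item[(P3)] $\mu_{T_\eta}=\per_\eta$ for each twisted $2$-form $\eta$.
\end{enumerate}
Here (P2) is immediate from the definition, and the orientation of $S^2$
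is chosen such that (P3) holds without a sign.

\begin{df}
  An \textbf{integrable lift} of a Lie algebroid $A\to M$ is an
  integrable Lie algebroid $E\to M$ together with a fibrewise surjective
  morphism $E\to A$.
\end{df}

\begin{lem}\label{necessary}
  Let $E$ be an integrable lift of a transitive Lie algebroid $A$. Then
  $\Lambda_A$ is finitely generated, and its rank is at most
  $\dim\widetilde G_E$.
\end{lem}

\begin{proof}
  The Lie algebroid $E$ is transitive. By (P1), $\Lambda_E$ is a discrete
  central subgroup of $\widetilde G_E$. It is hence the fundamental group
  of the connected Lie group $\widetilde G_E/\Lambda_E$, and so that of a
  maximal compact subgroup. As such it is finitely generated, and its
  rank is the dimension of the centre of this compact group. By (P2),
  $\Lambda_A$ is a quotient of $\Lambda_E$.
\end{proof}

\subsection{Transitive core diagrams}

\begin{df}[\cite{JoMa21}]
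  A \textbf{transitive core diagram} $A\leftarrow C\to B$ consists of two
  surjective morphisms $\da_A\colon C\to A$ and $\da_B\colon C\to B$ of
  Lie algebroids over $M$ such that
  $[\Gamma(\ker\da_A),\Gamma(\ker\da_B)]=0$. Its \textbf{core} is $C$, and
  its \textbf{sides} are $A$ and $B$.
\end{df}

A double Lie algebroid $(D;A,B;M)$ has a core Lie algebroid $C$ and two
core-anchors $C\to A$ and $C\to B$. It is called transitive if these two
maps are onto. The word does not refer here to the anchor of $C$.

\begin{thm}[{\cite[\S5.5 and \S6]{JoMa21}}]\label{JM}
  Sending a transitive double Lie algebroid over $M$ to its core-anchors
  is an equivalence with the category of transitive core diagrams over
  $M$. If the sides and the core are integrable, then the double Lie
  algebroid integrates to a transitive double Lie groupoid.
\end{thm}

The next lemma describes the core diagrams that appear in Sections
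\ref{sec:diagram} and \ref{sec:lift}.

\begin{lem}\label{product}
  Let $A$ and $B$ be transitive Lie algebroids over $M$.
  \begin{enumerate}
  \item The projections of $C=A\times_{TM}B$ form a transitive core
    diagram with $L_C=\ker\da_A\oplus\ker\da_B$. Conversely, each
    transitive core diagram $A\leftarrow C\to B$ with this property is of
    this form.
  \item In that situation
    $\widetilde G_C=\widetilde G_A\times\widetilde G_B$ and
    $\mu_C=(\mu_A,\mu_B)$.
  \item If $\Lambda_B$ is discrete and $\mu_A(\ker\mu_B)$ is finite, then
    $C$ is integrable.
  \end{enumerate}
\end{lem}

\begin{proof}
  The kernels of the projections are $0\times L_B$ and $L_A\times 0$, and
  they commute. For the converse,
  $(\da_A,\da_B)\colon C\to A\times_{TM}B$ is injective, and both Lie
  algebroids have the same rank. This shows (1), and (2) follows from
  (P2). For (3), choose a neighbourhood $O$ of $1$ in $\widetilde G_B$ with
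  $O\cap\Lambda_B=\{1\}$. Then
  \[ \Lambda_C\cap(\widetilde G_A\times O)=\mu_A(\ker\mu_B)\times\{1\} \]
  is finite. Hence $\Lambda_C$ is discrete, and (P1) applies.
\end{proof}

\section{A core diagram in each transitive Lie algebroid}\label{sec:diagram}

This section shrinks the isotropy of a transitive Lie algebroid until it
splits into a compact and a nilpotent ideal. By (P2), no information on
the monodromy is lost in this process.

\subsection{Reduction to a normaliser}

Let $A$ be transitive, with isotropy Lie algebra $\g$ at $x$. Recall that
$L_A$ is locally trivial as a bundle of Lie algebras
\cite[\S6.5]{Mackenzie05}. In a local trivialisation, each
$a\in\Gamma(A)$ acts on sections of $L_A$ by
\begin{equation}\label{local_ad}
  [a,l]=\rho(a)l+D_al,
\end{equation}
where $D_a$ is a function with values in $\Der(\g)$.

\begin{lem}\label{frattini}
  Let $\h\subseteq\g$ be a subalgebra with stabiliser
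  $\Aut(\g)_\h\subseteq\Aut(\g)$. Assume that $\Aut(\g)/\Aut(\g)_\h$ is
  contractible and that $\Int(\g)$ acts transitively on it. Then $A$ has a
  transitive subalgebroid over $M$, the isotropy Lie algebra of which at
  $x$ is the normaliser of $\phi(\h)$ for some $\phi\in\Aut(\g)$.
\end{lem}

\begin{proof}
  By the first hypothesis, the structure group of $L:=L_A$ reduces to
  $\Aut(\g)_\h$. This gives a subbundle $H\subseteq L$, and local
  trivialisations of $L$ in which $H$ is the constant subspace $\h$. The
  formula
  \[ \psi\colon A\to\Hom(H,L/H),\qquad \psi(a)h=[a,h]+H \]
  is $C^\infty(M)$-linear in $a$ and in $h$, so it defines a morphism of
  vector bundles.

  By \eqref{local_ad}, $\psi(a)$ is locally the image of $D_a$ in
  $\Hom(\h,\g/\h)$. The second hypothesis implies that $\Der(\g)$ is the
  sum of $\ad\g$ and the Lie algebra of $\Aut(\g)_\h$. The latter is sent
  to zero in $\Hom(\h,\g/\h)$. Therefore $\psi(A)=\psi(L)$, and this bundle
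  has constant rank. It follows that $A':=\ker\psi$ is a subbundle with
  $A'+L=A$. Its sections are the $a\in\Gamma(A)$ with
  $[a,\Gamma(H)]\subseteq\Gamma(H)$, and they are closed under the bracket
  by the Jacobi identity. Finally, $A'\cap L$ is the fibrewise normaliser
  of $H$.
\end{proof}

The contractibility is checked below with the following remark. Let
$\mathfrak j$ be a Lie algebra of nilpotent endomorphisms of a vector
space. Then $J=\exp\mathfrak j$ is a simply connected nilpotent Lie
group. If $\exp D\in J$ preserves a subspace, then so does $D$, which is a
polynomial in $\exp D$. The stabiliser of a subspace is hence connected,
and so \emph{the $J$-orbit of a subspace is contractible}.

\subsection{The compact side and the nilpotent side}

\begin{prop}\label{diagram}
  Each transitive Lie algebroid $A\to M$ has a transitive subalgebroid
  $C\to M$ with the following properties.
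  \begin{enumerate}
  \item $C=B_c\times_{TM}B_n$ is the core of a transitive core diagram
    $B_c\leftarrow C\to B_n$.
  \item The isotropy Lie algebra $\fu$ of $B_c$ is compact and semisimple,
    and the isotropy Lie algebra $\n$ of $B_n$ is nilpotent. Up to
    isomorphism, both depend only on the isotropy Lie algebra $\g$ of $A$.
  \item The induced homomorphism
    $\widetilde G_{B_c}\times\widetilde G_{B_n}\to\widetilde G_A$ is a
    closed embedding.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $\fr$ be the radical of $\g$. By Malcev's theorem, the group
  $\exp\ad[\g,\fr]$ acts transitively on the Levi subalgebras of $\g$
  \cite[I, \S6.8]{Bourbaki}, and $\ad[\g,\fr]$ consists of nilpotent
  endomorphisms. So Lemma \ref{frattini} applies to a Levi subalgebra. It
  gives a transitive subalgebroid $A_1\subseteq A$ with the normaliser
  $\g_1$ of a Levi subalgebra $\fs$ as isotropy. If $y\in\fr$ normalises
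  $\fs$, then $[y,\fs]\subseteq\fs\cap\fr=0$. Hence
  \[ \g_1=\fs\oplus\fr_1 \]
  is a direct sum of ideals, where $\fr_1$ is the centraliser of $\fs$ in
  $\fr$. All automorphisms of $\g_1$ preserve both summands, since $\fr_1$
  is the radical and $\fs$ is the last term of the derived series.

  Choose a Cartan decomposition $\fs=\fk\oplus\fp$ and a Cartan subalgebra
  $\fc$ of $\fr_1$. The next step applies Lemma \ref{frattini} to $A_1$ and
  $\fk\oplus\fc$. The Cartan subalgebras of the solvable Lie algebra
  $\fr_1$ form one orbit of $\exp\ad[\fr_1,\fr_1]$
  \cite[VII, \S3.4]{Bourbaki}. This orbit is contractible, and $\fc$ is
  nilpotent and equal to its normaliser.

  The Cartan decompositions of $\fs$ form one orbit of $\Int(\fs)$, and
  $\Int(\fs)=\exp(\ad\fp)\,K$, where $K$ is the connected subgroup with Lie
  algebra $\ad\fk$ and $\Int(\fs)/K\simeq\fp$
  \cite[Corollary 6.19, Theorem 6.31]{Knapp}. Assume that $p\in\fp$
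  normalises $\fk$. Then $[p,\fk]\subseteq\fp\cap\fk=0$. The invariance of
  the Killing form makes $[p,\fp]\subseteq\fk$ orthogonal to $\fk$. So $p$
  is central, and $p=0$. Thus $\fk$ is its own normaliser. Since $\ad p$ is
  diagonalisable over $\R$ for all $p\in\fp$, the map $\exp\ad p$ preserves
  $\fk$ only if $\ad p$ does. The stabiliser of $\fk$ in $\Int(\fs)$ is
  therefore $K$, and the orbit of $\fk$ is contractible.

  The $\Aut(\g_1)$-orbit of $\fk\oplus\fc$ is the product of these two
  orbits, so the hypotheses of Lemma \ref{frattini} hold. After changing
  $\fk$ and $\fc$ by an automorphism, the lemma gives a transitive
  subalgebroid $C\subseteq A_1$ with isotropy
  \[ \fk\oplus\fc=\fu\oplus\n,\qquad \fu:=[\fk,\fk],\qquad
     \n:=Z(\fk)\oplus\fc. \]
  Here $\fu$ is compact and semisimple, and $\n$ is nilpotent. The
  conjugacy statements above prove the last claim in (2).

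  All automorphisms, and hence all derivations, of $\fu\oplus\n$ preserve
  the two summands. These define consequently two subbundles
  $\mathcal U,\mathcal N\subseteq L_C$, which are ideals of $C$ by
  \eqref{local_ad}. They commute, and $L_C=\mathcal U\oplus\mathcal N$. Set
  $B_c=C/\mathcal N$ and $B_n=C/\mathcal U$. Then Lemma \ref{product}
  gives (1).

  For (3), let $\widetilde S$ and $\widetilde R$ be the simply connected
  groups of $\fs$ and $\fr$. The multiplication
  $\widetilde S\times\widetilde R\to\widetilde G_A$ is a diffeomorphism.
  The connected subgroup of $\widetilde S$ with Lie algebra $\fk$ is closed,
  and it is simply connected because its product with $\fp$ is
  diffeomorphic to $\widetilde S$ \cite[Theorem 6.31]{Knapp}. The connected
  subgroup of $\widetilde R$ with Lie algebra $\fc$ is closed and simply
  connected, as are all connected Lie subgroups of a simply connected
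  solvable Lie group \cite[\S3.18]{Varadarajan}. The product of these two
  groups is $\widetilde G_C$, and (3) follows.
\end{proof}

\section{The monodromy as a period homomorphism}\label{sec:periods}

The compact side contributes only a finite group to the monodromy. This
section shows that the nilpotent side contributes the periods of a twisted
$2$-form.

\subsection{The nilpotent side}

Let $\n$ be a nilpotent Lie algebra with centre $\z$. Regard $\Aut(\n)$ as
a real algebraic group, and set $\inn=\ad\n$. The following lemma is proved
in Appendix \ref{app}.

\begin{lem}\label{efface}
  Each finite-dimensional rational $\Aut(\n)$-module $V$ embeds in a
  finite-dimensional rational $\Aut(\n)$-module $V'$ such that
  $H^q(\inn,V)\to H^q(\inn,V')$ is zero for all $q>0$.
\end{lem}

Let $B$ be a transitive Lie algebroid with isotropy Lie algebra $\n$. The
centre of $\widetilde G_B$ is $\exp\z$, so $\mu_B=\exp\circ\, m_B$ for a
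unique homomorphism $m_B\colon\pi_2(M)\to\z$.

\begin{prop}\label{nilpotent}
  In the situation above, there are a flat vector bundle $W$ with
  $\z\subseteq W_x$ and a closed form $\eta\in\Omega^2(M,W)$ such that
  $m_B=\per_\eta$. The rank of $W$ depends only on $\n$.
\end{prop}

\begin{proof}
  Let $Z\subseteq L_B$ be the bundle of centres and set $Q=B/Z$. Then
  $B\simeq Q\oplus_\varepsilon Z$ for a cocycle
  $\varepsilon\in\Omega^2(Q,Z)$. The bundle $P$ of Lie algebra frames of
  $L_B$ is a principal $\Aut(\n)$-bundle, and its Atiyah algebroid is the
  Lie algebroid of bracket derivations of $L_B$. The adjoint representation
  of $B$ embeds $Q$ in this Atiyah algebroid, with isotropy $\inn$. Each
  vector bundle associated to $P$ is hence a representation of $Q$.

  Apply Lemma \ref{efface} twice, starting with the module $\z$. The
  associated bundles are representations $Z\subseteq V_1\subseteq V$ of
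  $Q$, and both inclusions induce the zero map on $H^q(L_Q,\cdot)$ for
  $q>0$. Let $F^0\supseteq F^1\supseteq F^2$ be the filtration of
  $H^2(Q,\cdot)$ given by \eqref{spectral}, so that
  $F^p/F^{p+1}=E_\infty^{p,2-p}$. Both inclusions induce zero on
  $E_2^{p,q}$, and so on $E_\infty^{p,q}$, for $q>0$. Hence the image of
  $[\varepsilon]$ in $H^2(Q,V_1)$ lies in $F^1$, and its image in
  $H^2(Q,V)$ lies in $F^2$. The latter is the image of the edge
  homomorphism. That is, there is a closed $2$-form $\eta$ with values in
  the flat bundle $W:=V^{L_Q}$ such that
  \[ [\varepsilon]=[\rho^*\eta]\in H^2(Q,V). \]
  Note that $Z\subseteq W$, and that the rank of $W$ depends only on $\n$.

  Set $R=Q\oplus_\varepsilon V\simeq Q\oplus_{\rho^*\eta}V$. By Section
  \ref{sec:ext} there are morphisms
  \[ B=Q\oplus_\varepsilon Z\longrightarrow R\longleftarrow
     Q\oplus_{\rho^*\eta}W=Q\times_{TM}T_\eta, \]
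  which restrict to the inclusions of $Z$ and of $W$ in $V$. By (P2), the
  left one gives $\mu_R=\exp\circ\, m_B$. Since $B\to Q$ kills $Z$, (P2)
  also shows that $\mu_Q$ is trivial. By Lemma \ref{product} and (P3), the
  monodromy of $Q\times_{TM}T_\eta$ is then $(1,\per_\eta)$, and the right
  morphism gives $\mu_R=\exp\circ\per_\eta$.

  Finally, $\inn$ is the Lie algebra of a unipotent algebraic group, so it
  acts nilpotently on the rational module $V_x$. The isotropy Lie algebra
  of $R$ is therefore nilpotent, and the exponential map of
  $\widetilde G_R$ is injective. This shows $m_B=\per_\eta$.
\end{proof}

\subsection{The general case}

\begin{thm}\label{periods}
  Let $A\to M$ be a transitive Lie algebroid with isotropy Lie algebra
  $\g$. Then there are a twisted $2$-form $\eta\in\Omega^2(M,W)$, a subspace
  $\z\subseteq W_x$ containing $\Per(\eta)$, a finite abelian group $F$, a
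  homomorphism $f\colon\pi_2(M)\to F$, and a closed embedding of Lie groups
  $j\colon F\times\z\to\widetilde G_A$ such that
  \begin{equation}\label{formula}
    \mu_A=j\circ(f,\per_\eta).
  \end{equation}
  The rank of $W$ depends only on $\g$. As a consequence:
  \begin{enumerate}
  \item $\mu_A(\ker\per_\eta)$ is finite, and the quotient of $\Lambda_A$ by
    this group is isomorphic to $\Per(\eta)$.
  \item $A$ is integrable if and only if $\Per(\eta)$ is discrete.
  \end{enumerate}
\end{thm}

\begin{proof}
  Take the core diagram $B_c\leftarrow C\to B_n$ of Proposition
  \ref{diagram}. The centre $F$ of $\widetilde G_{B_c}$ is finite by Weyl's
  theorem. Set $f=\mu_{B_c}$, and let $\eta$ be given by Proposition
  \ref{nilpotent} for $B_n$. Let $j$ be the restriction to
  $F\times\exp\z$ of the closed embedding in Proposition \ref{diagram}(3).
  Then \eqref{formula} follows from Lemma \ref{product}(2) and from (P2)
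  for the inclusion $C\subseteq A$.

  Since $j$ is injective, (1) is immediate. Since $j$ is a closed embedding
  and $F$ is finite, $\Lambda_A$ is discrete exactly when its projection
  $\Per(\eta)$ to $\z$ is. With (P1), this is (2).
\end{proof}

\section{The lift}\label{sec:lift}

This section makes a finitely generated group of periods discrete by
passing to Galois conjugates, and then proves Theorem \ref{intro_main}.

\subsection{Conjugates of a twisted $2$-form}

Let $\Aut(\C)$ be the group of all field automorphisms of $\C$, continuous
or not. Its fixed field is $\Q$. It acts entrywise on vectors and matrices.

\begin{lem}\label{minkowski}
  Let $\Lambda\subseteq\C^n$ be a finitely generated subgroup of rank $r$.
  There are $\sigma_1,\ldots,\sigma_k\in\Aut(\C)$, with $k\leq r$, such that
  \[ \Lambda\to(\C^n)^k,\qquad
     \lambda\mapsto(\sigma_1\lambda,\ldots,\sigma_k\lambda) \]
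  is injective and has a discrete image.
\end{lem}

\begin{proof}
  Choose a $\Z$-basis $\lambda_1,\ldots,\lambda_r$ of $\Lambda$. For
  $\sigma\in\Aut(\C)$ consider the complex subspace
  \[ U_\sigma=\Bigl\{a\in\C^r \Bigm|
     \sum_{i=1}^r a_i\,\sigma(\lambda_i)=0\Bigr\}
     =\sigma(U_{\rm id}). \]
  The intersection $U$ of all the $U_\sigma$ is stable under $\Aut(\C)$. Its
  basis in reduced row echelon form is unique, hence fixed by $\Aut(\C)$,
  hence rational. But $U\subseteq U_{\rm id}$ and
  $U_{\rm id}\cap\Q^r=0$. Therefore $U=0$.

  For dimension reasons, there are $\sigma_1,\ldots,\sigma_k$ with $k\leq r$
  and $U_{\sigma_1}\cap\ldots\cap U_{\sigma_k}=0$. This says that the images
  of $\lambda_1,\ldots,\lambda_r$ in $(\C^n)^k$ are linearly independent
  over $\C$. They generate consequently a discrete subgroup of rank $r$.
\end{proof}

\begin{prop}\label{conjugate}
  Let $\eta$ be a twisted $2$-form with values in a flat bundle of rank $n$.
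  Assume that $\Per(\eta)$ is finitely generated, of rank $r$. Then there is
  a twisted $2$-form $\eta'$, with values in a flat bundle of rank at most
  $2nr$, such that $\Per(\eta')$ is discrete and
  $\ker\per_{\eta'}=\ker\per_\eta$.
\end{prop}

\begin{proof}
  Choose a basis of $W_x$, and let
  $h\colon\pi_1(M)\to\operatorname{GL}_n(\R)$ be the holonomy. Integration
  of $\eta$ gives an $h$-equivariant cocycle
  $c\colon S_2(\widetilde M)\to\R^n\subseteq\C^n$ in the complex
  \eqref{singular}. For $\sigma\in\Aut(\C)$, the map
  $h^\sigma=\sigma\circ h\colon\pi_1(M)\to\operatorname{GL}_n(\C)$ is again a
  homomorphism. It defines a flat bundle $W^\sigma$ of real rank $2n$.
  Since $\sigma$ is additive, $\sigma\circ c$ is a cocycle, and since
  $\sigma$ is also multiplicative, this cocycle is $h^\sigma$-equivariant.
  By de Rham's theorem, its class is represented by a closed form
  $\eta^\sigma\in\Omega^2(M,W^\sigma)$. Evaluating on spheres yields
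  \[ \per_{\eta^\sigma}=\sigma\circ\per_\eta. \]
  Take now $\sigma_1,\ldots,\sigma_k$ as in Lemma \ref{minkowski} for
  $\Lambda=\Per(\eta)$, and set
  $\eta'=\eta^{\sigma_1}\oplus\ldots\oplus\eta^{\sigma_k}$.
\end{proof}

\begin{cor}\label{side}
  Let $A$ be a transitive Lie algebroid with isotropy $\g$ such that
  $\Lambda_A$ is finitely generated, of rank $r$. Then there is a twisted
  $2$-form $\eta'\in\Omega^2(M,W')$ such that $\Per(\eta')$ is discrete and
  $\mu_A(\ker\per_{\eta'})$ is finite. The rank of $W'$ is at most
  $c(\g)\,r$, for a constant $c(\g)$ that depends only on $\g$.
\end{cor}

\begin{proof}
  Take $\eta$ as in Theorem \ref{periods}. By (1) there, $\Per(\eta)$ is
  finitely generated of rank $r$ and $\mu_A(\ker\per_\eta)$ is finite. Apply
  Proposition \ref{conjugate}.
\end{proof}

\subsection{The lifting theorem}

\begin{thm}\label{main}
  Let $A$ be a transitive Lie algebroid over a connected manifold $M$, with
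  isotropy Lie algebra $\g$. The following are equivalent.
  \begin{enumerate}
  \item $A$ has an integrable lift.
  \item The monodromy group $\Lambda_A$ is finitely generated.
  \item There is a transitive core diagram $A\leftarrow E\to T_{\eta'}$ with
    $E=A\times_{TM}T_{\eta'}$, for a twisted $2$-form $\eta'$, such that $E$
    and $T_{\eta'}$ are integrable.
  \end{enumerate}
  If these conditions hold and $r$ is the rank of $\Lambda_A$, then the
  smallest rank $d$ of the kernel of an integrable lift of $A$ satisfies
  \[ r-\dim\g\;\leq\; d\;\leq\; c(\g)\,r. \]
\end{thm}

\begin{proof}
  Lemma \ref{necessary} shows that (1) implies (2), and gives the lower
  bound on $d$. Assume (2), and take $\eta'$ as in Corollary \ref{side}.
  Then $T_{\eta'}$ is integrable by (P1) and (P3), and
  $E=A\times_{TM}T_{\eta'}$ is integrable by Lemma \ref{product}(3). This is
  (3). In the situation of (3), the morphism $E\to A$ is an integrable lift.
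  Its kernel is the abelian Lie algebra bundle $W'$, which gives the upper
  bound.
\end{proof}

When $\pi_2(M)$ is finitely generated, the second side of the core diagram
can be chosen once and for all. No condition on $\pi_1(M)$ is needed.

\begin{cor}\label{universal}
  Assume that $\pi_2(M)$ is finitely generated. Then there is a twisted
  $2$-form $\eta_M$ with discrete periods such that
  $\mu_A(\ker\per_{\eta_M})$ is finite for every transitive Lie algebroid $A$
  over $M$, at every base point. In particular, $A\times_{TM}T_{\eta_M}$ is
  an integrable lift of $A$ for all such $A$.
\end{cor}

\begin{proof}
  Choose a twisted $2$-form $\eta$ for which $\ker\per_\eta$ has the smallest
  possible rank. Let $\theta$ be any other one. The quotient of
  $\ker\per_\eta$ by $\ker\per_{\eta\oplus\theta}$ has rank zero, and it is
  torsion-free since it embeds in $\Per(\theta)$. Hence
  $\ker\per_\eta\subseteq\ker\per_\theta$. By parallel transport, this
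  inclusion holds at every base point. Let $\eta_M$ be obtained from $\eta$
  by Proposition \ref{conjugate}, and conclude with Theorem
  \ref{periods}(1) and Lemma \ref{product}(3).
\end{proof}

\subsection{Intransitive Lie algebroids and Poisson submanifolds}
\label{sec:intransitive}

An integrable lift restricts to an integrable lift over each leaf. By Lemma
\ref{necessary}, a Lie algebroid with an integrable lift has hence finitely
generated monodromy groups of bounded rank. Corollary \ref{universal} gives
lifts for a class of intransitive Lie algebroids.

\begin{prop}
  Let $A$ be a Lie algebroid over a product $M\times\Sigma$, with leaves
  $M\times\{t\}$ for $t\in\Sigma$. If $\pi_2(M)$ is finitely generated, then
  $A$ has an integrable lift.
\end{prop}

\begin{proof}
  By \cite[Theorem 4.1]{CrFe03}, a Lie algebroid is integrable if its zero
  section has a neighbourhood with the following property: it contains no
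  non-zero central element of an isotropy Lie algebra with exponential in
  the monodromy group at that point.

  Take $\eta_M\in\Omega^2(M,W)$ as in Corollary \ref{universal}, and let $E$
  be the extension of $A$ defined by the pullbacks of $W$ and $\eta_M$. Over
  $M\times\{t\}$ it equals $A_t\times_{TM}T_{\eta_M}$, where $A_t$ is the
  restriction of $A$. The period groups of $\eta_M$ at the points of $M$ form
  a parallel family of discrete subgroups of $W$. So the zero section of $W$
  has a neighbourhood $O$ that contains no non-zero period.

  Let $(v,w)$ be a central element of an isotropy Lie algebra of $E$, with
  $w\in O$ and $(\exp v,w)=(\mu_{A_t}(\gamma),\per_{\eta_M}(\gamma))$ for a
  sphere $\gamma$. Then $w=0$, and so $\exp v$ has finite order by Corollary
  \ref{universal}. The identity component of the centre of a simply connected
  Lie group is a vector group. Hence $v=0$, and $E$ is integrable.
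\end{proof}

Theorem \ref{main} also has a Poisson-geometric reading. Equip $A^*$ with the
linear Poisson structure given by $\{\ell_a,\ell_b\}=\ell_{[a,b]}$, where
$\ell_a$ is the linear function defined by $a\in\Gamma(A)$.

\begin{cor}
  Let $A$ be a transitive Lie algebroid. Then $A^*$ is an embedded Poisson
  submanifold of an integrable Poisson manifold if and only if $\Lambda_A$ is
  finitely generated.
\end{cor}

\begin{proof}
  If $E\to A$ is an integrable lift, then the dual map $A^*\to E^*$ is a
  Poisson embedding. The Poisson manifold $E^*$ is integrated by the
  cotangent groupoid of a Lie groupoid of $E$ \cite[\S11.3]{Mackenzie05}.

  Conversely, let $A^*\subseteq X$ be a Poisson submanifold, with $X$
  integrable. The zero section $M$ is coisotropic in $A^*$, and so in $X$.
  Its conormal bundle $E$ in $X$ is therefore a subalgebroid of $T^*X$, and
  subalgebroids of integrable Lie algebroids are integrable \cite{MoMr02}.
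  The conormal Lie algebroid of $M$ in $A^*$ is $A$, via
  $a\mapsto d\ell_a|_M$. The restriction of functions to $A^*$ preserves
  Poisson brackets, so the restriction of covectors is a surjective morphism
  $E\to A$. Now apply Theorem \ref{main}.
\end{proof}

\section{Lifts of transitive double Lie algebroids}\label{sec:double}

The integration in Theorem \ref{JM} needs integrable sides and an integrable
core. This section shows what remains of it without this hypothesis. A double
Lie algebroid $D$ is called a \textbf{quotient} of $\widehat D$ if there is a
morphism $\widehat D\to D$ of double Lie algebroids over $M$ that is
surjective on the sides and on the core.

\begin{thm}\label{double}
  Let $(D;A,B;M)$ be a transitive double Lie algebroid, the core $C$ of which
  has a surjective anchor. Then $D$ is a quotient of the double Lie algebroid
  of a double Lie groupoid over $M$ if and only if $\Lambda_C$ is finitely
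  generated. The double Lie groupoid can then be chosen transitive.
\end{thm}

\begin{proof}
  The core of the double Lie algebroid of a double Lie groupoid is the Lie
  algebroid of the core groupoid \cite{Mackenzie00}, and a morphism of double
  Lie algebroids restricts to a morphism of the core Lie algebroids
  \cite[\S2.4]{JoMa21}. So if $D$ is a quotient as in the statement, then $C$
  has an integrable lift, and $\Lambda_C$ is finitely generated.

  Conversely, take $\eta'$ as in Corollary \ref{side} for $C$, and set
  \[ \widehat A=A\times_{TM}T_{\eta'},\qquad
     \widehat B=B\times_{TM}T_{\eta'},\qquad
     \widehat C=C\times_{TM}T_{\eta'}. \]
  The group $\mu_C(\ker\per_{\eta'})$ is finite. By (P2) for the two
  core-anchors, so are $\mu_A(\ker\per_{\eta'})$ and
  $\mu_B(\ker\per_{\eta'})$. Hence $\widehat A$, $\widehat B$ and
  $\widehat C$ are integrable by Lemma \ref{product}(3). The morphisms
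  $\da_A\times{\rm id}$ and $\da_B\times{\rm id}$ are surjective, and their
  kernels $\ker\da_A\times0$ and $\ker\da_B\times0$ commute. The projections
  form consequently a morphism of transitive core diagrams
  \[
  \xymatrix{
    \widehat A\ar[d]&\widehat C\ar[l]\ar[r]\ar[d]&\widehat B\ar[d]\\
    A&C\ar[l]^{\da_A}\ar[r]_{\da_B}&B
  }
  \]
  with surjective vertical arrows. By Theorem \ref{JM}, it is induced by a
  morphism $\widehat D\to D$ of transitive double Lie algebroids, and
  $\widehat D$ integrates to a transitive double Lie groupoid.
\end{proof}

Finally, a non-integrable transitive Lie algebroid can itself be recovered from
a finite-dimensional double Lie groupoid. Say that a transitive double Lie
groupoid over $M$, with infinitesimal core diagram $A_1\leftarrow C\to A_2$,
\textbf{presents} $A$ if there is a surjective morphism $C\to A$ with kernel
$\ker\da_{A_1}+\ker\da_{A_2}$.

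\begin{cor}
  A transitive Lie algebroid $A$ is presented by a transitive double Lie
  groupoid if and only if $\Lambda_A$ is finitely generated.
\end{cor}

\begin{proof}
  The core $C$ of a presentation is an integrable lift of $A$. Conversely,
  take $\eta'\in\Omega^2(M,W')$ as in Corollary \ref{side}. Set
  $E=A\times_{TM}T_{\eta'}$ and $C=E\times_AE=E\times_{TM}T_{\eta'}$. Both are
  integrable by Lemma \ref{product}(3). The kernels of the two projections
  $C\to E$ are two commuting copies of $W'$, and their sum is the kernel of
  $C\to A$. So $E\leftarrow C\to E$ is a transitive core diagram, and Theorem
  \ref{JM} gives the double Lie groupoid.
\end{proof}

\appendix

\section{Proof of Lemma \ref{efface}}\label{app}

The argument is a standard one in the cohomology of algebraic groups, compare
\cite{Hochschild61}. Write $\mathbf G$ for the algebraic group $\Aut(\n)$ and
$\R[\mathbf G]$ for its coordinate ring, on which $\mathbf G$ acts by right
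translations. The Lie algebra $\inn$ consists of nilpotent endomorphisms and is
stable under $\mathbf G$. It is therefore the Lie algebra of a closed normal
unipotent subgroup $\mathbf I\subseteq\mathbf G$, which is an affine space via
the exponential map.

The quotient $\mathbf G/\mathbf I$ is affine \cite[Theorem 6.8]{Borel}. The
group $\mathbf I$ is an iterated extension of copies of the additive group, and
torsors under the additive group over an affine scheme are trivial. So the
$\mathbf I$-torsor $\mathbf G\to\mathbf G/\mathbf I$ is trivial, and
\[ \R[\mathbf G]\simeq\R[\mathbf G/\mathbf I]\otimes\R[\mathbf I] \]
is a direct sum of copies of $\R[\mathbf I]$ as an $\inn$-module. The
Chevalley--Eilenberg complex of $\inn$ with coefficients in $\R[\mathbf I]$ is
the polynomial de Rham complex of the affine space $\mathbf I$. Hence
$H^q(\inn,\R[\mathbf G])=0$ for $q>0$.

The map $v\mapsto(g\mapsto gv)$ embeds the module $V$ in the direct sum
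$\mathcal V$ of $\dim V$ copies of $\R[\mathbf G]$. Choose finitely many cocycles
that represent a basis of $\bigoplus_{q>0}H^q(\inn,V)$. Each of them is the
differential of a cochain with values in $\mathcal V$. Since $\mathcal V$ is the
union of its finite-dimensional rational submodules, one of these submodules
contains $V$ and the values of all these cochains. It is the required module
$V'$. \qed

\end{document}
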